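# A short geometric proof of the realization theorem for doubled Jokers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker and Bauer determined which iterated doubles of the Joker and of its dual are the cohomology of a space in the lowest possible degrees. Their hardest case uses the Dwyer–Wilkerson 2-compact group, topological modular forms and a machine-computed Adams spectral sequence. We replace this with an explicit construction: take a Cayley plane bundle over $\mathbb HP^2$, collapse a section, and attach one cell along a Pontryagin–Thom map. The same construction over $\mathbb R$ and $\mathbb C$ gives the other cases. We give a complete proof of the whole theorem.

## 1. Introduction

Cohomology has coefficients in $\mathbb F_2$, and $\mathcal A$ is the mod 2 Steenrod algebra. A finite $\mathcal A$-module $M$ is *stably realizable* if it is the cohomology of a spectrum. Let $\sigma(M)$ be the least $s$ for which $\Sigma^sM$ is unstable. Then $M$ is *optimally realizable* if $\Sigma^{\sigma(M)}M$ is the reduced cohomology of a space.

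The *Joker* is the module
$$J=\mathcal A\Big/\Big(\mathcal A\,\mathrm{Sq}^3+\sum_{j\ge4}\mathcal A\,\mathrm{Sq}^j\mathcal A\Big).$$
Put $d=2^i$. The iterated double $\Phi^iM$ is $M$ with all degrees multiplied by $d$. On it, $\mathrm{Sq}^{jd}$ acts as $\mathrm{Sq}^j$ did on $M$, and the other squares act as zero. The linear dual $M^\vee$ is a left module via the antipode.

**Theorem** (Baker [3], Baker–Bauer [5]). *The modules $\Phi^iJ$ and $\Phi^iJ^\vee$ are optimally realizable for $i\le2$ and are not stably realizable for $i>2$.*

### Previous proofs

Baker [3] proved the negative statement and optimal realizability for $i\le1$. He also proved stable realizability for $i\le2$, by a Toda bracket construction that he credits to Eccles and Hopkins.

Baker and Bauer [5] settled optimal realizability for $i=2$, where the difficulty is $\Phi^2J$. They modify the 24-skeleton of the classifying space of the Dwyer–Wilkerson 2-compact group and map it to the 14th space of $\mathrm{tmf}/2$. They then compute the cohomology of the fibre with the Eilenberg–Moore spectral sequence. The existence of their map rests on computer calculations of Ext over $\mathcal A(2)$ and an analysis of Adams differentials.

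I know of no other proof of this case. Baker's recent note [4] relates the case $i=0$ to $G_2/SO(4)$, and refers to [3, 5] for the doubles.

### What is new

The new contribution is a single explicit construction, in §3, of a finite complex that optimally realizes $\Phi^iJ$ for $i=0,1,2$. It uses only the following classical facts:

- the Hopf maps have Hopf invariant one;
- the Pontryagin–Thom collapse has degree one;
- the Thom isomorphism and the Leray–Hirsch theorem.

No homotopy group, Toda bracket, Ext group or differential has to be computed, and stable realizability is not needed as an input. The spaces are simply connected finite complexes. They may be 2-completed, as in [5], without changing their mod 2 cohomology.

The two geometric ingredients, the symmetry of the Hopf maps and the Veronese embeddings, are classical [2, 6]. We verify what we need about them directly.

The other two parts of the theorem already had short proofs, which we include in full. Section 4 follows the idea of [5, §4] and uses Spanier–Whitehead duality and Freudenthal's theorem. Section 5 is Baker's argument [3] from Adams's factorization of $\mathrm{Sq}^{2^{i+1}}$.

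## 2. The modules

Write $\mathrm{Sq}=\sum_{j\ge 0}\mathrm{Sq}^j$ for the total square. The Joker has basis
$$e_0=1,\quad e_1=\mathrm{Sq}^1,\quad e_2=\mathrm{Sq}^2,\quad e_3=\mathrm{Sq}^2\mathrm{Sq}^1,\quad e_4=\mathrm{Sq}^3\mathrm{Sq}^1 .$$
Doubling changes the grading but not the total square. So $J_d:=\Phi^iJ$ has basis $e_0,\dots,e_4$, with $|e_k|=kd$ and
$$
\begin{aligned}
\mathrm{Sq}\,e_0&=e_0+e_1+e_2, &\qquad \mathrm{Sq}\,e_1&=e_1+e_3+e_4,\\
\mathrm{Sq}\,e_2&=e_2+e_4, & \mathrm{Sq}\,e_3&=e_3+e_4,\qquad \mathrm{Sq}\,e_4=e_4 .
\end{aligned}\tag{1}
$$

On a dual module, the total square is the inverse transpose of the original one. In particular, doubling commutes with dualizing. Shifting degrees does not affect realizability, so we work with $J_d':=\Sigma^{4d}\Phi^iJ^\vee$. It has the dual basis $f_k=e_{4-k}^*$, with $|f_k|=kd$. Inverting and transposing (1) gives
$$
\begin{aligned}
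\mathrm{Sq}\,f_0&=f_0+f_1+f_2+f_4, &\qquad \mathrm{Sq}\,f_1&=f_1+f_3+f_4,\\
\mathrm{Sq}\,f_2&=f_2+f_4, & \mathrm{Sq}\,f_3&=f_3+f_4,\qquad \mathrm{Sq}\,f_4=f_4 .
\end{aligned}\tag{2}
$$

Since $\mathrm{Sq}^{2d}e_0\ne0$ and $\mathrm{Sq}^{4d}f_0\neq0$, we have $\sigma(J_d)\ge2d$ and $\sigma(J'_d)\ge4d$. Hence any space with reduced cohomology $\Sigma^{2d}J_d$ or $\Sigma^{4d}J'_d$ is an optimal realization.

## 3. Realizing $\Sigma^{2d}J_d$ for $d=1,2,4$

We embed a projective plane of dimension $2d$ in $S^{4d}$. To each compactified normal space $S^{2d}$ we attach a $4d$-cell by the Hopf map. This enlarges the Thom space to a space whose cohomology is the Joker together with one extra class. Coning off the Pontryagin–Thom map removes that class.

Let $\mathbb K=\mathbb R,\mathbb C$ or $\mathbb H$, of real dimension $d$. Write $U_n(\mathbb K)$ for $O(n)$, $U(n)$ or $Sp(n)$ respectively, and put $G=U_2(\mathbb K)$. Vectors are columns, and ${}^*$ denotes conjugate transpose. Let
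$$W=\left\{\begin{pmatrix}t&z\\ \bar z&-t\end{pmatrix}: t\in\mathbb R,\ z\in\mathbb K\right\}$$
be the space of traceless Hermitian $2\times2$ matrices, with squared norm $t^2+|z|^2$. The group $G$ acts orthogonally on $W$ by conjugation.

Let $S\cong S^{2d}$ be the unit sphere of $W\oplus\mathbb K$, where $G$ acts trivially on $\mathbb K$. Take the fixed point $(0,1)$ as base point. Stereographic projection identifies $S$ equivariantly with the one-point compactification of $W\oplus\mathbb R^{d-1}$.

### The fibre

**Lemma 1.** *The action of $G$ on $S$ extends to a complex $F=S\cup e^{4d}$ with $H^*(F)=\mathbb F_2[\xi]/(\xi^3)$, where $|\xi|=2d$.*

*Proof.* For $u,v\in\mathbb K^2$ with $|u|^2+|v|^2=1$, put
$$h(u,v)=\Big(2(uu^*-vv^*)-(|u|^2-|v|^2)I,\ \ 2v^*u\Big)\in W\oplus\mathbb K .$$
Clearly $h(gu,gv)=g\cdot h(u,v)$ for $g\in G$.

We check that $h$ is the Hopf map. Let $\mathbb L=\mathbb K\oplus\mathbb K$, with the Cayley–Dickson product
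$$(p_1,p_2)(q_1,q_2)=(p_1q_1-\bar q_2p_2,\ q_2p_1+p_2\bar q_1).$$
Thus $\mathbb L$ is $\mathbb C$, $\mathbb H$ or $\mathbb O$. Set $p=(u_1,\bar v_2)$ and $q=(\bar u_2,\bar v_1)$. Then
$$pq=(u_1\bar u_2-v_1\bar v_2,\ v^*u).$$
The $W$-component of $h(u,v)$ has entries
$$t=|p|^2-|q|^2,\qquad z=2(u_1\bar u_2-v_1\bar v_2).$$
So, identifying $W\oplus\mathbb K=\mathbb R\oplus\mathbb K\oplus\mathbb K=\mathbb R\oplus\mathbb L$, we have
$$h(u,v)=\big(|p|^2-|q|^2,\ 2pq\big).$$
After the coordinate change $q\mapsto\bar q$, this is the standard Hopf map $S^{4d-1}\to S^{2d}$. Hence $F=S\cup_hD^{4d}$ is the projective plane $\mathbb LP^2$, which has the stated cohomology [7, Examples 4.45–4.47 and §4.B]. Since $h$ is equivariant, $G$ acts on $F$. ∎

### The base

Let $B=\mathbb KP^2$. Then $H^*(B)=\mathbb F_2[a]/(a^3)$, with $|a|=d$ and $\mathrm{Sq}\,a=a+a^2$. There is a principal $G$-bundle
$$P=U_3(\mathbb K)/U_1(\mathbb K)\longrightarrow U_3(\mathbb K)/(U_1(\mathbb K)\times G)=B .$$

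**Lemma 2.** *The manifold $B$ embeds in $S^{4d}$ with normal bundle $P\times_G(W\oplus\mathbb R^{d-1})$.*

*Proof.* The Hermitian $3\times3$ matrices $C$ over $\mathbb K$ with $\operatorname{tr}C=\operatorname{tr}C^2=1$ form a sphere $S^{3d+1}$. The group $U_3(\mathbb K)$ acts on it isometrically by conjugation. The stabilizer of $C_0=\operatorname{diag}(1,0,0)$ is $U_1(\mathbb K)\times G$, so the orbit of $C_0$ is a copy of $B$. This is the Veronese embedding.

The tangent space of the sphere at $C_0$ consists of the matrices
$$\begin{pmatrix}0&w^*\\ w&A\end{pmatrix},\qquad w\in\mathbb K^2,\ A\in W .$$
Those with $A=0$ form the tangent space of the orbit, so the normal space is $W$. On it, $U_1(\mathbb K)$ acts trivially and $G$ acts by conjugation. The normal bundle of $B$ in $S^{3d+1}$ is therefore $P\times_GW$. The equatorial inclusion $S^{3d+1}\subseteq S^{4d}$ adds a trivial bundle of rank $d-1$. ∎

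### The space

The bundle $E=P\times_GF$ over $B$ contains the sphere bundle $P\times_GS$. The base point of $S$ gives a section of both, whose image we identify with $B$. Put
$$T=(P\times_GS)/B\ \subset\ Y=E/B .$$
By Lemma 2, $T$ is the Thom space of the normal bundle of $B$ in $S^{4d}$. Let
$$c\colon S^{4d}\longrightarrow T\subset Y$$
be the Pontryagin–Thom map, which collapses the complement of an open tubular neighbourhood of $B$. Define
$$\boxed{X=Y\cup_c e^{4d+1}.}$$

The cells of $B$ have dimensions $0,d,2d$, and the bundles are trivial over each cell. So, apart from the base point, $T$ has cells of dimensions $2d,3d,4d$, and $Y$ has three further cells of dimensions $4d,5d,6d$. Thus $X$ is a finite complex whose cells, other than the base point, have dimensions between $2d$ and $6d$.

**Proposition 3.** *There is an isomorphism of $\mathcal A$-modules $\widetilde H^*(X)\cong\Sigma^{2d}J_d$.*

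*Proof.* Since $2d+1<4d$, we have $H^{2d+1}(Y,T)=0$. So the Thom class of $T$ extends to a class
$$x\in\widetilde H^{2d}(Y)=H^{2d}(E,B).$$
On each fibre, $x$ and $x^2$ restrict to the basis $\xi,\xi^2$ of $\widetilde H^*(F)$. By the relative Leray–Hirsch theorem [7, Theorem 4D.8], $\widetilde H^*(Y)$ is the free $H^*(B)$-module on $x$ and $x^2$. It therefore has the following basis over $\mathbb F_2$.

| degree | $2d$ | $3d$ | $4d$ | $5d$ | $6d$ |
|---|---|---|---|---|---|
| basis | $x$ | $ax$ | $x^2,\ a^2x$ | $ax^2$ | $a^2x^2$ |

The class $a^2x$ restricts to the top class of $T$, and $c$ has degree $\pm1$ on the top cell of $T$. Hence $c^*(a^2x)\ne0$. On the other hand $c^*(x^2)=(c^*x)^2=0$, and $c^*$ kills the other four basis elements for degree reasons. The exact sequence of the mapping cone now gives an isomorphism of $\mathcal A$-modules
$$\widetilde H^*(X)\cong\ker c^*=\langle x,\ ax,\ x^2,\ ax^2,\ a^2x^2\rangle .$$

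It remains to compute the squares. By instability,
$$\mathrm{Sq}\,x=x+\varepsilon\,ax+x^2$$
for some $\varepsilon\in\mathbb F_2$. The Cartan formula gives $\mathrm{Sq}^d(ax)=(1+\varepsilon)a^2x$. This class lies in the submodule $\ker c^*$, so $\varepsilon=1$.

Using the Cartan formula, the relation $a^3=0$ and the vanishing of cohomology above degree $6d$, we obtain
$$
\begin{aligned}
\mathrm{Sq}(x)&=x+ax+x^2,\\
\mathrm{Sq}(ax)&=(a+a^2)(x+ax+x^2)=ax+ax^2+a^2x^2,\\
\mathrm{Sq}(x^2)&=(x+ax+x^2)^2=x^2+a^2x^2,\\
\mathrm{Sq}(ax^2)&=(a+a^2)(x^2+a^2x^2)=ax^2+a^2x^2,\\
\mathrm{Sq}(a^2x^2)&=a^2x^2 .
\end{aligned}
$$
These are the formulas (1), with $(e_0,\dots,e_4)=(x,ax,x^2,ax^2,a^2x^2)$. ∎

Thus $\Phi^iJ$ is optimally realizable for $i\le2$.

## 4. Realizing $\Sigma^{4d}J_d'$ for $d=1,2,4$

The Spanier–Whitehead dual $DX$ has a cell of dimension $-k$ for each $k$-cell of $X$ other than the base point, and $H^*(DX)\cong\widetilde H^*(X)^\vee$. So $\Sigma^{10d}DX$ is a finite spectrum with cells of dimensions between $n=4d$ and $2n=8d$. By Proposition 3, its cohomology is
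$$\Sigma^{8d}J_d^\vee=\Sigma^{4d}J'_d.$$

A finite spectrum with cells in this range is equivalent to the suspension spectrum of a finite $(n-1)$-connected complex. To see this, start from a point and attach the cells one at a time. Suppose the part already built is $\Sigma^\infty Z$, with $Z$ finite and $(n-1)$-connected. The next attaching map lies in $\pi_k^s(Z)$ for some $k$ with $n-1\le k\le2n-1$. In this range $\pi_k(Z)\to\pi^s_k(Z)$ is onto, by Freudenthal's theorem [7, Corollary 4.24]. So the cell can be attached to $Z$ itself, and the result is still $(n-1)$-connected.

This produces a space with reduced cohomology $\Sigma^{4d}J'_d$. Thus $\Phi^iJ^\vee$ is optimally realizable for $i\le2$.

## 5. Non-realizability for $i\ge3$

We use Adams's factorization theorem [1, Theorem 4.6.1] in the following form.

> Let $i\ge3$, and let $u$ be a cohomology class with $\mathrm{Sq}^{2^r}u=0$ for $0\le r\le i$. Then $\mathrm{Sq}^{2^{i+1}}u$ lies in the $\mathcal A$-submodule generated by the classes of degree strictly between $|u|$ and $|u|+2^{i+1}$.

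The classes in question are values on $u$ of Adams's secondary operations, which have degrees $2^r+2^s-1$ with $0\le r\le s\le i$.

The statement holds for arbitrary spectra as well as for spaces. Indeed, up to a shift, $u$ is pulled back from the fibre of
$$(\mathrm{Sq}^{2^r})_{r}\colon H\mathbb F_2\longrightarrow\prod_{r=0}^i\Sigma^{2^r}H\mathbb F_2 .$$
In any finite range, the cohomology of this fibre is the shifted reduced cohomology of its $m$th space for large $m$, and the statement for spaces applies there.

Now let $d=2^i\ge8$, and suppose that a spectrum has cohomology $J_d$. By (1),
$$\mathrm{Sq}^je_1=0\quad(0<j<2d),\qquad \mathrm{Sq}^{2d}e_1=e_3 .$$
The only nonzero class of degree strictly between $d$ and $3d$ is $e_2$. Adams's theorem therefore gives $e_3\in\mathcal Ae_2$. But (1) shows that $\mathcal Ae_2=\langle e_2,e_4\rangle$, a contradiction.

By (2), the same argument applies to $J_d'$, with $f_k$ in place of $e_k$. So neither $\Phi^iJ$ nor $\Phi^iJ^\vee$ is stably realizable for $i>2$. This completes the proof of the Theorem. ∎
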